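\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\title{Ward Identities of a Weyl Fermion for All Spins and All Even Dimensions:
The Anomalous Amplitude in Closed Form and a Prescription-Independent Obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the parity-odd one-loop amplitude of $n+1$ conserved symmetric currents
of a Weyl fermion in $2n$ dimensions, for arbitrary spins $s_0,\dots,s_n$ and
arbitrary momentum routings. We exhibit polarizations for which all divergences,
surface terms and counterterms vanish, and we evaluate the amplitude there in
closed form. It is a polynomial in the external momenta. From it we obtain the
value of a fixed linear combination of violations of the Ward identities, contact
terms included. This value is the same in every prescription, whether or not
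integration is kept linear. For the minimal currents, and for the conformal
primary currents when $n\ge2$, it follows that the identities cannot all hold if
$\sum_j(s_j-1)$ is even. If the sum is odd, the parity-odd amplitude vanishes. In
four dimensions this gives a complete criterion: the triangle of spins
$s_0,s_1,s_2$ has an irremovable parity-odd anomaly if and only if $s_0+s_1+s_2$
is odd. The two-dimensional Einstein anomaly is the case $n=1$, $s_0=s_1=2$.
\end{abstract}

\maketitle

\section{Introduction}

Adler, Bell and Jackiw found that the triangle diagram cannot respect all of its
classical conservation laws \cite{ABJ}. The same happens when two of the currents
are replaced by energy-momentum tensors \cite{DS}. Alvarez-Gaum\'e and Witten
determined the gauge, gravitational and mixed anomalies in every even dimension
\cite{AGW}. For currents of spin one and two it is therefore known which loops
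are anomalous.

One line of work asks how these violations arise when no regulator is chosen,
with routings kept arbitrary and surface terms left unevaluated. Dallabona, de
Oliveira and Battistel \cite{DOB} treated in this way the two-dimensional
gravitational amplitude of Bertlmann and Kohlprath \cite{BK}. They tested three
assignments for the surface terms. None of them reconciles the linearity of
integration with the Ward identities (WIs) in a consistent manner. Ebani
\cite{Ebani} reached related conclusions. Thuorst, Ebani and Girardi \cite{TEG}
showed, for spin-one currents in two, four and six dimensions, that the total
violation does not depend on such choices.

A free fermion has conserved currents of every integer spin $s\ge1$, and the same
question can be asked for all of them. In two dimensions their anomaly is the
central term of $W_{1+\infty}$ \cite{KP}; see also \cite{IMU}. In higher
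dimensions, Bekaert, Joung and Mourad obtained higher-spin trace anomalies of a
scalar \cite{BJM}. Bonora and collaborators coupled a fermion to higher-spin
sources and analyzed the form that obstructions may take \cite{Bonora}. We know
of no determination of which parity-odd loops are actually anomalous when
$2n\ge4$ and some spin exceeds two. There are two difficulties. The degree of
divergence grows with the spins, and so does the number of surface terms. Also,
the WIs contain contact terms built from other operators, whose correlators have
ambiguities of their own.

In this work we address both difficulties and obtain two results. The first,
Eq.~(\ref{closed}), is a closed formula for the amplitude at a particular set of
null polarizations, valid for all spins and all even dimensions. The second,
Eq.~(\ref{sumrule}), is a sum rule for the violations of the WIs. It extends the
conclusion of Ref.~\cite{DOB} from one amplitude and three scenarios to all spins,
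all even dimensions and all prescriptions. It uses no trace identity, so giving up
Weyl invariance does not help. The cases with $n=1$, or with all spins at most
two, reproduce known anomalies and serve as checks.

Several ingredients come from elsewhere. Choosing components for which the loop is
finite is the two-dimensional argument of Ref.~\cite{AGW}. We use the Dolbeault
splitting of the Dirac operator, familiar from anomalies of holomorphic theories
\cite{GW}, and backgrounds of the type introduced by Witten in Morse theory
\cite{Witten}. The sawtooth kernel in our formula is known from the worldline
formalism \cite{Strassler} and from the Feigin--Felder--Shoikhet cocycle of the
Weyl algebra \cite{FFS}.

Section~\ref{sec:model} defines the amplitudes, their relations among Green's
functions (RAGFs) and their WIs. Section~\ref{sec:proc} specifies the
prescriptions and introduces the null polarizations. Section~\ref{sec:eval}
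evaluates the amplitude, and Section~\ref{sec:anom} derives the sum rule and the
criterion on the spins. Section~\ref{sec:concl} contains the conclusions. Two
auxiliary facts are proved in the appendices.

\section{The Anomalous Amplitudes}\label{sec:model}

\subsection{Model and definitions}

We work in Euclidean $\mathbb R^{2n}$, with
$\{\gamma_\mu,\gamma_\nu\}=2\delta_{\mu\nu}$, chirality matrix $\gamma_*$, and
free operator $D_0=\slashed k$. A \emph{vertex} of momentum $p$ is an operator
taking the plane wave $k$ to $k+p$, whose matrix element $X(K)$ is a
Clifford-valued polynomial in the mean momentum $K=k+p/2$. Vertices $X$, $Y$ of
momenta $p$, $p'$ multiply as
\begin{equation}
(XY)(K)=X(K+p'/2)\,Y(K-p/2). \label{prod}
\end{equation}
A vertex is even or odd according to the number of its Dirac matrices.

The Weyl fermion has Lagrangian $\bar\psi D\frac{1+\gamma_*}2\psi$, where
$D=D_0+V$ and $V$ is a sum of odd vertices. Since $V$ is arbitrary, any seagull
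coupling is included. The parity-odd part of the logarithm of the determinant is
\begin{equation}
Z[D]=\tfrac12\operatorname{Tr}\gamma_*\ln(1+D_0^{-1}V)
=\sum_{m\ge1}\frac1{m!}T_m(V,\dots,V),
\end{equation}
and the Feynman rules give
\begin{equation}
T_m(V_0,\dots,V_{m-1})=\frac{(-1)^{m-1}}2\sum_{\rm orders}
\int\frac{d^{2n}k}{(2\pi)^{2n}}
\tr\left[\gamma_*S_0V_0S_1V_1\cdots S_{m-1}V_{m-1}\right]. \label{loop}
\end{equation}
Here $S_j=(\slashed k+\slashed c_j)^{-1}$, $c_j-c_{j+1}=p_j$ and $c_m=c_0$. The
sum runs over the $(m-1)!$ cyclic orders. The routing $c_0$ is arbitrary and may
differ from one diagram to another.

A current of spin $s=r+1$ is specified by a polynomial
$\varphi(y)=\sum_l\varphi_l\,y^{r-2l}$, which we call its \emph{profile}.
Contracting all its indices with a vector $\zeta$ gives the vertex
\begin{equation}
V(\zeta)=\slashed\zeta\sum_l\varphi_l\,(\zeta\cdot K)^{r-2l}
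\left[\frac{(\zeta\cdot p)^2-\zeta^2p^2}{4}\right]^l. \label{current}
\end{equation}
The \emph{minimal} currents have $\varphi=y^r$. For $s=2$ this is the
energy-momentum vertex of Ref.~\cite{DOB}, up to a phase. The \emph{primary}
currents have the Gegenbauer profile $\varphi=C_r^{(n-1/2)}$. For null $\zeta$
they are the usual conformal currents \cite{primary}, and Eq.~(\ref{current})
is a conserved extension of them to all $\zeta$.

\subsection{Relations among Green's functions and Ward identities}

Conservation means that the divergence of the vertex is a commutator,
\begin{equation}
p\cdot\partial_\zeta V(\zeta)=[D_0,\epsilon(\zeta)]. \label{cons}
\end{equation}
By Eq.~(\ref{prod}), the matrix element of $[D_0,\epsilon]$ is
$[\slashed K,\epsilon]+\frac12\{\slashed p,\epsilon\}$. We also have
$[\slashed K,[\slashed p,\slashed\zeta]]
=4(K\cdot p)\slashed\zeta-4(K\cdot\zeta)\slashed p$ and
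$\{\slashed p,[\slashed p,\slashed\zeta]\}=0$. Hence the minimal current obeys
(\ref{cons}) with
\begin{equation}
\epsilon(\zeta)=s\,(\zeta\cdot K)^{s-1}
+\frac{s-1}4(\zeta\cdot K)^{s-2}[\slashed p,\slashed\zeta]. \label{eps}
\end{equation}
The square bracket in (\ref{current}) is annihilated by $p\cdot\partial_\zeta$,
so the other profiles follow by superposition. For $s=2$, Eq.~(\ref{eps})
generates a diffeomorphism together with its compensating Lorentz rotation.

For any even vertex $\epsilon$ we have the algebraic identity
\begin{equation}
S_0[D_0,\epsilon]S_1=\epsilon S_1-S_0\epsilon . \label{ragf}
\end{equation}
If integration is linear, it becomes a RAGF. This relation expresses a loop
containing $[D_0,\epsilon]$ through loops with one propagator fewer, each with an
inherited routing. Define
\begin{align}
W_m(\epsilon;V_1,\dots,V_{m-1})={}&T_m([D_0,\epsilon],V_1,\dots,V_{m-1})\nonumber\\
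&+\sum_{j}T_{m-1}(V_1,\dots,[V_j,\epsilon],\dots,V_{m-1}). \label{W}
\end{align}
The $m$-point WI is $W_m=0$, and the second line of (\ref{W}) contains its contact
terms. If the RAGFs hold and the loops do not depend on routing, the two lines
cancel. (For $m=1$ one is left with the integral of a polynomial. This vanishes
under the same assumptions, since every polynomial is a finite difference.)

We call $W_{n+1}(\epsilon(\zeta_j);\{V(\zeta_l)\}_{l\ne j})=0$ the
\emph{conservation identities} of the $n+1$ given currents. We call $W_m=0$ with
$m\le n$ the \emph{lower identities}.

\section{The Procedure for Handling the Divergent Integrals}\label{sec:proc}

\subsection{Prescriptions}

The group $O(2n)$ acts on vertices by rotating $p$, $K$ and $\gamma_\mu$. Charge
conjugation $C$ reverses the order of products, keeps $p$, and sends $K\to-K$ and
$\gamma_\mu\to-\gamma_\mu$. Both leave $D_0$ unchanged.

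By a \emph{prescription} we mean a family of symmetric multilinear functions
$T_1,\dots,T_{n+1}$ of odd vertices. Each $T_m$ need only be defined for real
momenta that add up to zero and span $m-1$ dimensions. We require:
\begin{itemize}
\item[(P1)] $T_m(RV_0,RV_1,\dots)=\det R\;T_m(V_0,V_1,\dots)$ for $R\in O(2n)$.
\item[(P2)] $T_m(CV_0,CV_1,\dots)=(-1)^{n+1}T_m(V_0,V_1,\dots)$.
\item[(P3)] On the currents (\ref{current}), $T_{n+1}$ is the integral
(\ref{loop}) over $|k|<\Lambda$ plus an $SO(2n)$-invariant polynomial, up to terms
that vanish as $\Lambda\to\infty$. The polynomial has degree $s_j$ in $\zeta_j$.
Its degree in the external and routing momenta is at most
$\omega=\sum_js_j-2$, the superficial degree of divergence.
\end{itemize}
The coefficients of this polynomial are arbitrary. They account for counterterms
and for any values given to divergent objects and surface terms, including values
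that break linearity. The amplitudes with $m\le n$ are subject only to (P1) and
(P2). We do not even ask that their ambiguities be local.

For the purpose of saving the WIs by local terms, (P1) and (P2) cost no
generality. The cut-off loops with $\sum_jc_j=0$ satisfy both. The sign in (P2)
comes from $C\gamma_*=(-1)^n\gamma_*$ and from moving one propagator through
$\gamma_*$. If some noncovariant polynomial correction restored the WIs, so would
its average over $O(2n)$ and $C$.

\subsection{Null polarizations}

Let $p_0,\dots,p_n$ add up to zero and span an $n$-dimensional space $\mathcal W$.
Choose orthonormal bases $e_a$ of $\mathcal W$ and $e'_a$ of $\mathcal W^\perp$,
and set $Je_a=e_a'$, $Je_a'=-e_a$. With primes denoting components along $e'_a$,
define
\begin{equation}
b_a^\dagger=\tfrac12(\gamma_a+i\gamma_a'),\quad
b_a=\tfrac12(\gamma_a-i\gamma_a'),\quad
\kappa_a=K_a+iK_a',\quad \bar\kappa_a=K_a-iK_a'.
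\end{equation}
Then $\{b_a,b_c^\dagger\}=\delta_{ac}$. We orient the basis so that
$\gamma_*=(-1)^N$, where $N=\sum_ab_a^\dagger b_a$. The free operator splits as
\begin{equation}
D_0=Q+Q',\qquad Q=b^\dagger\cdot\bar\kappa,\qquad Q'=b\cdot\kappa,\qquad
Q^2=Q'^2=0.
\end{equation}

We choose the polarizations
\begin{equation}
z_j=p_j+iJp_j ,
\end{equation}
which satisfy $z_j\cdot z_l=0$ for all $j,l$. The vertex (\ref{current}) becomes
\begin{equation}
V(z_j)=2(p_j\cdot b^\dagger)\,f_j(p_j\cdot\kappa,\,p_j^2),\qquad
f_j(X,P)=(P/2)^{r_j}\varphi_j(2X/P). \label{Vz}
\end{equation}
Note that $f_j$ is a polynomial in both arguments.

The polynomial in (P3) vanishes at these polarizations. Indeed, the rotation
$e^{\theta J}$ multiplies each $z_j$ by $e^{-i\theta}$. By invariance, rotating the
momenta alone must then multiply the polynomial by $e^{i\theta\sum s_j}$. A
nonzero polynomial of degree at most $\omega<\sum s_j$ cannot acquire this phase.

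\subsection{Three selection rules}

The following rules hold in every prescription.

\emph{Rule A.} By (P1), the vertices may be averaged jointly over any compact
subgroup of $SO(2n)$ that fixes their momenta. Moreover, $T_m=0$ if some plane is
orthogonal to all the momenta and no vertex involves the components of $K$ or
$\gamma$ in that plane. To see this, reflect one direction of the plane.

\emph{Rule B.} Call a vertex \emph{holomorphic} if its momentum lies in
$\mathcal W$ and it has the form $\sum_ab_a^\dagger F_a(\kappa)$. For $m\le n$,
$T_m$ vanishes on holomorphic vertices. Indeed, the momenta span at most $n-1$
dimensions, so some unit vector $e\in\mathcal W$ is orthogonal to them. Rotations
of the plane $(e,Je)$ multiply $e\cdot b^\dagger$ and $e\cdot\kappa$ by the same
phase. Averaging therefore removes all dependence on that plane, and Rule A gives
zero.

\emph{Rule C.} Let $\Theta$ be $C$ followed by the reflection $e_a'\to-e_a'$ of
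all $a$. It reverses products, preserves momenta in $\mathcal W$, and acts by
\begin{equation}
K_a\to-K_a,\qquad K_a'\to K_a',\qquad b_a\leftrightarrow-b_a^\dagger,\qquad
Q\leftrightarrow Q'. \label{Theta}
\end{equation}
By (P1) and (P2), $\Theta$ reverses the sign of every $T_m$. Hence $T_m$ vanishes
on $\Theta$-invariant vertices.

\section{Explicit Evaluation of the Amplitude}\label{sec:eval}

We now evaluate $\mathcal T=T_{n+1}(V(z_0),\dots,V(z_n))$, starting with the
diagram of cyclic order $0,1,\dots,n$.

\subsection{The loop integral}

Each vertex raises $N$ by one. Only the part $b\cdot\kappa$ of each propagator can
therefore contribute to the trace, and the numerator depends on the loop momentum
through $\kappa$ alone. Introduce Feynman parameters $x_j$ and set
\begin{equation}
c=\sum_jx_jc_j,\qquad \ell=k+c,\qquad y_j=c_j-c\in\mathcal W,\qquad
\Delta=\sum_jx_jy_j^2 .
\end{equation}
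The numerator is a sum of homogeneous polynomials $h_d$ of degree $d$ in the
components $\ell_a+i\ell_a'$.

For $d\ge1$, the rotation $e^{\theta J}$ multiplies $h_d$ by $e^{id\theta}$. Balls
centered at $\ell=0$ then contribute nothing, and we may remove the ball
$|\ell|<\Lambda/2$. After rescaling,
\begin{equation}
\int_{|\ell-c|<\Lambda}\frac{d^{2n}\ell\;h_d(\ell)}{(\ell^2+\Delta)^{n+1}}
=\Lambda^{d-2}\,\Phi\!\left(\frac c\Lambda,\frac\Delta{\Lambda^2}\right),
\end{equation}
with $\Phi$ smooth near the origin. Rotating the first argument multiplies $\Phi$
by $e^{id\theta}$, so its Taylor series in that argument begins at order $d$ or
higher. The integral is thus $O(\Lambda^{-2})$, uniformly in the $x_j$. No surface
term survives, whatever the routing.

The remaining term has $d=0$ and converges:
\begin{equation}
n!\int\frac{d^{2n}\ell}{(2\pi)^{2n}}\frac{h_0}{(\ell^2+\Delta)^{n+1}}
=\frac{h_0}{(4\pi)^n\Delta}. \label{conv}
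\end{equation}
Its numerator is
\begin{equation}
h_0=2^{n+1}M\prod_jf_j\!\left(p_j\cdot\frac{y_j+y_{j+1}}2,\,p_j^2\right),\qquad
M=\tr\Big[\gamma_*\prod_{j=0}^n(b\cdot y_j)(b^\dagger\cdot p_j)\Big].
\label{h0}
\end{equation}

\subsection{The Dirac trace}

Let $\delta=\det(p_1,\dots,p_n)$, computed in $\mathcal W$. Then
$\delta^2=\mathcal G$, the Gram determinant of any $n$ of the momenta. We have
\begin{equation}
\det(p_0,\dots,\widehat{p_j},\dots,p_n)=(-1)^j\delta,\qquad
\det(y_0,\dots,\widehat{y_i},\dots,y_n)=(-1)^ix_i\,\delta. \label{dets}
\end{equation}
The first relation follows from $\sum p_j=0$. For the second, note that the signed
minors give the linear relation among the $y_i$, so they are proportional to the
$x_i$. Their sum is $\det(y_1-y_0,\dots,y_n-y_{n-1})=\delta$.

Expand the product in $M$ by Wick's theorem. Only antisymmetrized products of
exactly $2n$ factors have a nonzero trace with $\gamma_*$. Exactly one contraction
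is therefore made, say between $b\cdot y_i$ and $b^\dagger\cdot p_j$. It equals
$\frac12y_i\cdot p_j$, with no sign, because an even number of factors lies between
the two.

Restoring the order $bb^\dagger bb^\dagger\cdots$ among the other factors gives
$(-1)^{j-i}$ for $i\le j$ and $(-1)^{i-j-1}$ for $i>j$. Since
$\tr(\gamma_*b_1b_1^\dagger\cdots b_nb_n^\dagger)=1$, their trace is then the
product of the two determinants (\ref{dets}). Using $p_j=y_j-y_{j+1}$ and
$\sum x_iy_i=0$, we find
\begin{equation}
M=\frac{\mathcal G}2\sum_ix_i\,y_i\cdot\Big(\sum_{j\ge i}p_j-\sum_{j<i}p_j\Big)
=\mathcal G\sum_ix_i\,y_i\cdot(y_i-y_0)=\mathcal G\,\Delta . \label{M}
\end{equation}
The trace cancels the denominator in (\ref{conv}).

\subsection{The sum of the diagrams}

Place vertex $j$ at a point $\tau_j$ of a circle of unit length, and let $x_j$ be
the length of the arc that precedes it. The sum over cyclic orders and the Feynman
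integral combine into an integral over all the $\tau_j$.

The function equal to $y_j$ on the $j$-th arc has zero mean and jumps by $-p_l$ at
$\tau_l$. It is therefore $\sum_lp_lB(\tau-\tau_l)$, where $B$ is the periodic
function with
\begin{equation}
B(\tau)=\tau-\tfrac12,\qquad 0<\tau<1 .
\end{equation}
It follows that $\frac12(y_j+y_{j+1})=\sum_{l\ne j}p_lB(\tau_j-\tau_l)$. Collecting
the factors in (\ref{loop}), (\ref{conv}), (\ref{h0}) and (\ref{M}) gives our first
result.

\medskip\noindent\textbf{Result 1.} \emph{For all spins and profiles, in every
prescription and for every routing,}
\begin{equation}
\boxed{\;\mathcal T=\frac{(-1)^n}{(2\pi)^n}\,\mathcal G
\int_{[0,1]^{n+1}}d\tau\;\prod_{j=0}^n
f_j\Big(\sum_{l\ne j}(p_j\cdot p_l)\,B(\tau_j-\tau_l),\;p_j^2\Big).\;}
\label{closed}
\end{equation}

\subsection{Particular cases}

For $n=1$ and two energy-momentum tensors, Eq.~(\ref{closed}) gives
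$\mathcal T=p^6/24\pi$. To compare with Ref.~\cite{DOB}, move the polarizations
along $\zeta_j=\theta p_j+iJp_j$, $0\le\theta\le1$. The amplitude vanishes at
$\theta=0$ by Rule C, and its $\theta$-derivative is the sum of the divergences on
the four indices. The Einstein anomaly found there is
$\mp\frac1{96\pi}\varepsilon_{\beta\nu}p^\beta(p_\sigma p_\rho-g_{\sigma\rho}p^2)$.
Up to the phase from the Wick rotation and the choice of chirality, it gives
$p^6/96\pi$ per index, in agreement with $\mathcal T$. Similarly, three spin-one
currents in four dimensions give $\mathcal T=\mathcal G/4\pi^2$. This is three
times the consistent anomaly $\mathcal G/12\pi^2$ of one leg.

Now let all spins be one or two, with minimal profiles and arbitrary $n$. Each
spin-two leg $j$ selects a term $l$ of its sum. Since $\int B=0$, only selections
that permute the spin-two legs contribute. From
$B(\tau)=-\sum_{k\ne0}e^{2\pi ik\tau}/(2\pi ik)$, a cycle of length $d\ge2$
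integrates to $-B_d/d!$, where $B_d$ is a Bernoulli number. The integral in
(\ref{closed}) is therefore the coefficient of $\prod t_j$ in
\begin{equation}
\det\frac{\mathsf R/2}{\sinh(\mathsf R/2)},\qquad
\mathsf R_{jl}=t_j\,p_j\cdot p_l,
\end{equation}
where $j,l$ run over the spin-two legs. This is the $\hat A$ genus of
Ref.~\cite{AGW}.

For higher-spin examples, take $n=2$ and write $a=p_0\cdot p_1$, $b=p_0\cdot p_2$,
$c=p_1\cdot p_2$. Let leg $0$ be the primary current of spin three, normalized as
$\varphi=y^2-\frac15$, and let the other two be minimal. The variables
$B(\tau_0-\tau_1)$, $B(\tau_1-\tau_2)$ and $B(\tau_2-\tau_0)$ are pairwise
independent, with variance $\frac1{12}$. Their product with one factor squared has
mean $-\frac1{360}$. Hence
\begin{align}
\mathcal T_{3,1,1}&=\frac{\mathcal G}{120\pi^2}\,(a^2-3ab+b^2),\\
\mathcal T_{3,2,2}&=\frac{\mathcal G}{1440\pi^2}
\left[5a^2b^2+abc(a+b)-c^2(a^2-ab+b^2)\right].
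\end{align}

\section{RAGFs versus Anomalies of Arbitrary Spin}\label{sec:anom}

The polarization $z_j$ differs from $iJp_j$ by a longitudinal vector, and the
amplitude vanishes at $\zeta_j=iJp_j$. Without contact terms, $\mathcal T\ne0$
would contradict conservation at once. We must show that the contact terms cannot
make up the difference. To do so we extend the change of polarization to a finite
gauge transformation.

Attach to leg $j$ a commuting parameter $t_j$ with $t_j^2=0$, and write
$t_I=\prod_{j\in I}t_j$. All series in these parameters terminate. From now on $Z$
and $W_m$ stand for their coefficients of $t_0\cdots t_n$. Let $\epsilon$ be even,
let $\epsilon$ and $D-D_0$ have no term free of the $t_j$, and put
$e^{-\theta\epsilon}De^{\theta\epsilon}=D_0+V_\theta$. Since
$\partial_\theta V_\theta=[D_0,\epsilon]+[V_\theta,\epsilon]$, the definition
(\ref{W}) gives, in any prescription,
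\begin{equation}
Z[e^{-\epsilon}De^{\epsilon}]-Z[D]=\sum_{m=1}^{n+1}\frac1{(m-1)!}
\int_0^1d\theta\;W_m(\epsilon;V_\theta,\dots,V_\theta). \label{int}
\end{equation}
We shall choose $D$ and $\epsilon$ so that the selection rules control the left
side.

\subsection{Choice of the external momenta}

Divide the legs into groups, called \emph{stars}. In each star choose a center and
join it to the other legs, its leaves, by \emph{hard} edges. Join the centers in a
chain by \emph{soft} edges. The result is a tree with $n$ edges.

Assign to edge $a$ the plane $\Pi_a$ spanned by $e_a$ and $e'_a$, and a real number
$q_a\ne0$. Set
\begin{equation}
p_j=\sum_{a\ni j}\eta_{ja}\,q_a\,e_a ,
\end{equation}
where $\eta_{ja}$ is $+1$ at one end of the edge and $-1$ at the other. Then
$\mathcal G=\prod_aq_a^2$. The product $p_j\cdot p_l$ of two distinct momenta is
$-q_a^2$ if edge $a$ joins the legs, and zero if no edge does. The differences of
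the $\tau_j$ along the edges are independent, so (\ref{closed}) becomes
\begin{equation}
\mathcal T=\frac{(-1)^n}{(2\pi)^n}\prod_aq_a^2\int_{[-\frac12,\frac12]^n}d^nw\;
\prod_jf_j\Big(\sum_{a\ni j}\eta_{ja}q_a^2w_a,\;\sum_{a\ni j}q_a^2\Big).
\label{tree}
\end{equation}
We hold the hard $q_a$ fixed and treat the soft ones as variables.

\subsection{The gauge transformation for one star}

Let $E$ be a sum of planes $\Pi_a$, and let $P\in\mathcal W$ be orthogonal to $E$.
Denote by $\mathcal A(E,P)$ the vertices of momentum $P$ that are polynomials in the
variables $b_a,b_a^\dagger,\kappa_a,\bar\kappa_a$ of $E$ and in
\begin{equation}
\beta=P\cdot b,\quad\beta^\dagger=P\cdot b^\dagger,\quad u=P\cdot K,\quad
v=JP\cdot K,\quad P^2. \label{vars}
\end{equation}
Let $U(E)$ be the group of rotations of $E$ that commute with $J$. It preserves $Q$
and $Q'$. Appendix~\ref{app:red} shows that every $X\in\mathcal A(E,P)$ commuting
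with $N$ can be written as
\begin{equation}
X=\{Q,\lambda\}+2A+\nu+\{Q',\lambda'\}. \label{red}
\end{equation}
Here $\lambda,\lambda'$ are odd, $\Theta A=A$, and $\nu$ has zero average over
$U(E)$. All four terms lie in $\mathcal A(E,P)$ and commute with $N$.

Consider one star. Let $h=\sum_jt_jh_j$, summed over its legs, where $h_j$ is the
scalar vertex $f_j(p_j\cdot\kappa,p_j^2)$ of momentum $p_j$. Define
\begin{equation}
D_0+V^{\rm hol}=e^{-2h}Qe^{2h}+Q'.
\end{equation}
Every coefficient of $V^{\rm hol}$ is holomorphic. By (\ref{Vz}), its linear part
is $2[Q,h]=\sum_jt_jV(z_j)$.

We claim that
\begin{equation}
e^{2h}=e^{\{Q,\lambda\}}\;e^{2A+\nu}\;e^{\{Q',\lambda'\}}, \label{fact}
\end{equation}
where $A=\sum_It_IA_I$, and likewise for $\lambda$, $\lambda'$ and $\nu$. The
coefficients of $t_I$ are as in (\ref{red}), with $P=P_I=\sum_{j\in I}p_j$ and
$E=E_I$, the sum of the planes whose edges have both ends in $I$.

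The proof is by induction on $|I|$. By the Baker--Campbell--Hausdorff formula, the
coefficient of $t_I$ in the logarithm of (\ref{fact}) is an equation of the form
(\ref{red}). Its left side $X_I$ is $2h_j$ if $I=\{j\}$. Otherwise $X_I$ is a sum
of commutators of coefficients already determined, and there are two cases.

If $I$ consists of leaves only, these coefficients are even and involve different
planes. They commute, so $X_I=0$ and we take all four terms to be zero.

If $I$ contains the center, each commutator has one factor in
$\mathcal A(E_{I'},P_{I'})$, where $I'\subset I$ contains the center. The other
factors belong to single leaves in $I$. Since $E_{I'}\subset E_I$ and
$P_{I'}-P_I\in E_I$, we have $X_I\in\mathcal A(E_I,P_I)$. Equation~(\ref{red}) then
applies, and the claim follows.

Now $\{Q,\lambda\}$ commutes with $Q$, and $\{Q',\lambda'\}$ commutes with $Q'$.
Equation~(\ref{fact}) therefore gives
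\begin{equation}
D_0+V^{\rm hol}=g^{-1}(D_0+V')g,\qquad g=e^Ae^{\{Q',\lambda'\}}, \label{equiv}
\end{equation}
where
\begin{equation}
D_0+V'=e^{A}\left(e^{-2A-\nu}Qe^{2A+\nu}+Q'\right)e^{-A}. \label{Vprime}
\end{equation}
For $\nu=0$ the right side of (\ref{Vprime}) is $e^{-A}Qe^A+e^AQ'e^{-A}$, which is
$\Theta$-invariant.

At first order, the construction in Appendix~\ref{app:red} gives $\nu_j=0$ and
$A_j=f_j(iJp_j\cdot K,p_j^2)$. The linear part of $V'$ is then
$[Q-Q',A]=\sum_jt_jV(iJp_j)$. If $g=1+\sum_jt_j\epsilon_j+\cdots$, it follows that
$[D_0,\epsilon_j]=V(z_j)-V(iJp_j)$. This equation determines $\epsilon_j$, because
$[D_0,X]=0$ implies $0=[D_0^2,X]=2(p_j\cdot K)X$. Comparing with (\ref{cons}),
\begin{equation}
\epsilon_j=\int_0^1d\theta\;\epsilon(\theta p_j+iJp_j). \label{first}
\end{equation}

\subsection{Joining the stars}

Label the stars by $\sigma$. In (\ref{int}) take
\begin{equation}
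D=D_0+\sum_\sigma V'_\sigma,\qquad e^\epsilon=\prod_\sigma g_\sigma .
\end{equation}
The term $m=n+1$ of (\ref{int}) involves only the linear parts of $\epsilon$ and
$V_\theta$. By (\ref{first}), it is a linear combination of violations of the
conservation identities.

First we show that $Z[D]=0$. Terms without $\nu$ vanish by Rule C. Consider a term
containing a factor $\nu_I$. Its other factors are $Q$, $Q'$ and coefficients
belonging to legs outside $I$. All of these are invariant under $U(E_I)$, and so are
the momenta of its vertices. By Rule A we may replace $\nu_I$ by its average, which
is zero.

Next, by (\ref{equiv}),
\begin{equation}
e^{-\epsilon}De^\epsilon=D_0+\sum_\sigma V_\sigma^{\rm hol}+\mathcal R,
\end{equation}
where $\mathcal R$ is a sum of nested commutators that involve at least two stars.
By Rule B, the terms of $Z$ without $\mathcal R$ add up to $\mathcal T$.

It remains to treat $\mathcal R$. By (\ref{vars}), each factor constructed above,
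and its commutator with $D_0$, depends on a soft edge $a$ only as a polynomial in
\begin{equation}
q_aK_a,\quad q_aK_a',\quad q_ab_a,\quad q_ab_a^\dagger\quad\text{and}\quad q_a^2 .
\label{soft}
\end{equation}
In a nested commutator, consider the first step at which two different stars meet.
At least one of the two factors at that step is even. They commute unless they
contain the two ends of a soft edge $a$, and in that case $\Pi_a$ is the only plane
they share. The shifts in (\ref{prod}) change $q_aK_a$ by $\pm q_a^2/2$, and
$\{q_ab_a,q_ab_a^\dagger\}=q_a^2$. Their commutator is thus $q_a^2$ times a
polynomial in the quantities (\ref{soft}).

Both ends of $a$ have now been used. No later factor and no other vertex of the
loop involves $\Pi_a$ or $q_a$, and no vertex has momentum along $e_a$. By Rule A,
the terms free of the first four quantities in (\ref{soft}) vanish. So each term of
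$Z$ containing $\mathcal R$ is, for some soft edge $a$, a polynomial in $q_a$
divisible by $q_a^3$. Its dependence on the other variables may be arbitrary.

These terms can be removed exactly. For each soft edge choose finitely many nonzero
values $q^{(i)}$ and weights $\mu_i$ such that
$\sum_i\mu_i(q^{(i)})^d=\delta_{d2}$, for all $d$ up to the highest degree that
occurs. This is a Vandermonde system. Let $\mathcal L$ be the resulting weighted
sum over the values of all the soft variables. It annihilates every term containing
$\mathcal R$, and it extracts from the polynomial $\mathcal T$ the coefficient of
$\prod_{\rm soft}q_a^2$. Applying $\mathcal L$ to (\ref{int}) gives the sum rule
\begin{equation}
\boxed{\;\mathcal L\sum_{m=1}^{n+1}\frac1{(m-1)!}\int_0^1d\theta\;
W_m(\epsilon;V_\theta,\dots,V_\theta)
=\frac{(-1)^n}{(2\pi)^n}\prod_\sigma\mathcal I_\sigma .\;} \label{sumrule}
\end{equation}
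By (\ref{tree}), the factor of one star is
\begin{equation}
\mathcal I_\sigma=\int_{-1/2}^{1/2}\prod_a\left(q_a^2\,dw_a\right)
\prod_{j\in\sigma}
f_j\Big(\sum_{a\ni j}\eta_{ja}q_a^2w_a,\;\sum_{a\ni j}q_a^2\Big),
\end{equation}
where $a$ runs over the hard edges of $\sigma$ only. The vertices, parameters and
weights on the left of (\ref{sumrule}) do not depend on the prescription.

\subsection{Which amplitudes are anomalous}

Call a profile of degree $r$ \emph{positive} if its expansion in the Legendre
polynomials $P_r,P_{r-2},\dots$ has strictly positive coefficients. The connection
formulas \cite{DLMF}
\begin{align}
(2y)^r&=r!\sum_{0\le l\le r/2}\frac{2r-4l+1}{(\frac32)_{r-l}\,l!}\,P_{r-2l}(y),\\
C_r^{(n-1/2)}(y)&=\sum_{0\le l\le r/2}(2r-4l+1)
\frac{(n-\frac12)_{r-l}\,(n-1)_l}{(\frac32)_{r-l}\,l!}\,P_{r-2l}(y)
\end{align}
show that the minimal profiles are positive, and that the primary ones are positive
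for $n\ge2$.

Suppose that the profiles are positive and that $\sum_jr_j$ is even. We can then
pair the legs so that the two members of each pair have $r_j$ of the same parity.
At most one leg is left over, and its $r_j$ is even. Make each pair $(i,j)$ a star.
Its factor is
\begin{equation}
\mathcal I_{ij}=(-1)^{r_j}\,q^2\left(\frac{q^2}2\right)^{r_i+r_j}
\frac12\int_{-1}^1\varphi_i\varphi_j\,dy\ne0,
\end{equation}
by orthogonality of the Legendre polynomials.

If a leg $l$ is left over, attach it to one pair as a second leaf, with edge
variable $q'$. As $q'\to0$, the factor of that star is
\begin{equation}
\mathcal I_{ijl}=q'^2\left(\frac{q'^2}2\right)^{r_l}
\left[\mathcal I_{ij}\;\frac12\int_{-1}^1\varphi_l\,dy+O(q'^2)\right].
\end{equation}
Since $r_l$ is even, $\int\varphi_l>0$, and this factor is nonzero for small
$q'\ne0$. In both cases the right side of (\ref{sumrule}) is nonzero.

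Suppose instead that $\sum_jr_j$ is odd. We have $CV(\zeta)=(-1)^sV(\zeta)$ and
$C\epsilon(\zeta)=-(-1)^s\epsilon(\zeta)$. Then (P2) makes the amplitude and each
of its contact terms vanish. We have obtained our second result.

\medskip\noindent\textbf{Result 2.} \emph{Consider $n+1$ currents of a Weyl fermion
in $2n$ dimensions. The sum rule (\ref{sumrule}) holds in every prescription. If
the profiles are positive and $\sum_j(s_j-1)$ is even, no prescription satisfies
both the conservation identities and the lower identities. If $\sum_j(s_j-1)$ is
odd, the parity-odd amplitude vanishes and its conservation identities hold in
every prescription.}
\medskip

Whenever the lower identities hold, the term $m=n+1$ alone equals the right side of
(\ref{sumrule}). This is true for every solution of the lower identities that obeys
(P1) and (P2), local or not. The contact terms therefore cannot absorb the anomaly.

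For $n\le2$, Appendix~\ref{app:low} shows that all the lower identities can be
imposed with local counterterms. In four dimensions the anomaly then belongs to the
triangle itself:

\medskip\noindent\emph{The triangle of minimal or primary currents of spins
$s_0,s_1,s_2$ has an irremovable parity-odd anomaly if and only if $s_0+s_1+s_2$ is
odd.}
\medskip

For $n\ge3$ we have not proved that local counterterms can impose the lower
identities for every vertex. Result 2 does not need this. If they cannot, gauge
invariance already fails with fewer legs.

\section{Summary and Conclusions}\label{sec:concl}

We have evaluated the parity-odd loop of $n+1$ currents of arbitrary spin in $2n$
dimensions at the polarizations $z_j=p_j+iJp_j$. Its superficial degree of
divergence, $\sum s_j-2$, can be arbitrarily large. At these polarizations it is
nevertheless finite, independent of routing, and given by Eq.~(\ref{closed}). A
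gauge transformation relates this configuration to one whose amplitude vanishes by
symmetry, up to terms that a finite sum over momenta removes. This yields the sum
rule (\ref{sumrule}).

For positive profiles with $\sum(s_j-1)$ even, the sum rule decides each kind of
scenario considered in Ref.~\cite{DOB}:

1) \textbf{Integration is kept linear.} The RAGFs hold and each $W_m$ is a surface
term. No choice of routings or of values for the surface terms makes all of them
vanish.

2) \textbf{The amplitudes are made independent of routing.} The RAGFs would then
imply the WIs, so at least one RAGF must fail.

3) \textbf{Surface terms and their traces are assigned separately, or counterterms
are added.} The violations may be redistributed, but the combination
(\ref{sumrule}) does not change.

The ambiguities emphasized in Ref.~\cite{DOB} thus affect only how the anomaly is
shared among the identities. The total in (\ref{sumrule}) is fixed by a convergent
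integral.

\appendix

\section{Reduction of a vertex}\label{app:red}

We prove Eq.~(\ref{red}). For a vertex $Y$ of momentum $P$, Eq.~(\ref{prod}) gives
\begin{equation}
QY\mp YQ=(b^\dagger\cdot\bar\kappa)Y\mp Y(b^\dagger\cdot\bar\kappa)
+\tfrac12(\beta^\dagger Y\pm Y\beta^\dagger). \label{QY}
\end{equation}
The products on the right are matrix products at fixed $K$, and the upper signs
apply to even $Y$. Since $\{b^\dagger\cdot\bar\kappa,\beta\}=u-iv$, this operation
preserves $\mathcal A(E,P)$. The same holds for $Q'$.

Let $\bar X$ be the average of $X$ over $U(E)$, and put $\nu=X-\bar X$. We use the
first fundamental theorem of invariant theory for commuting and anticommuting
variables \cite{Howe}: the invariants of the unitary group acting on vectors and
covectors are generated by their pairings. Here the pairings are
\begin{equation}
N_E=\sum b_a^\dagger b_a,\quad Q_E=\sum b_a^\dagger\bar\kappa_a,\quad
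Q_E'=\sum b_a\kappa_a,\quad\rho=\sum\kappa_a\bar\kappa_a,
\end{equation}
summed over the planes of $E$. They obey $Q_E^2=Q_E'^2=0$ and $\{Q_E,Q_E'\}=\rho$.
Since $\bar X$ commutes with $N$, it is a sum of terms of three types:
\begin{equation}
\text{(i) } F\,(Q_EQ_E')^{i}(\beta^\dagger\beta)^{j}\ \text{ with } i,j\in\{0,1\};
\qquad\text{(ii) } F\,Q_E\beta;\qquad\text{(iii) }\beta^\dagger Q_E'\,F .
\end{equation}
In each case $F$ is a polynomial in $N_E,\rho,u,v$ and $P^2$.

For type (ii), choose a polynomial $\tilde F$ with
$\tilde F(N_E-1)-\tilde F(N_E)=F(N_E)$. Equation~(\ref{QY}) gives
\begin{equation}
\{Q,\tilde F\beta\}=F\,Q_E\beta
+\tilde F\left(u-iv+\beta^\dagger\beta-\tfrac12P^2\right).
\end{equation}
A term of type (ii) is thus $\{Q,\lambda\}$ plus terms of type (i). Applying
$\Theta$, a term of type (iii) is $\{Q',\lambda'\}$ plus terms of type (i).

On type (i), $\Theta$ only sends $u\to-u$. Write the sum of all such terms as
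$2A+2uY$, where $2A$ is its value at $u=0$. Then $\Theta A=A$. Since
$D_0^2=\{Q,Q'\}$, the Jacobi identity gives
\begin{equation}
2uY=[D_0^2,Y]=\{Q,[Q',Y]\}+\{Q',[Q,Y]\}.
\end{equation}
This completes the decomposition. No step divides by $P^2$, so the dependence on
the variables (\ref{vars}) remains polynomial.

\section{Lower identities in two and four dimensions}\label{app:low}

A cut-off one-point loop is the integral, over a shifted ball, of a sum of
homogeneous functions of degree at least $-1$. Up to terms that vanish as
$\Lambda\to\infty$, it is a polynomial in the shift and in $\Lambda$. We may
therefore set $T_1=0$. This settles the case $n=1$.

For $n=2$, combine the two propagators of $T_2$ with a Feynman parameter $x$, so
that $\Delta=x(1-x)p^2$. The radial integrals
$\int d^4\ell\,(\ell^2)^d/(\ell^2+\Delta)^2$ give
$\Delta^d\ln(\Delta/\Lambda^2)$ and polynomials. Shifting the cutoff adds only
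polynomials. Hence the cut-off loop is
\begin{equation}
L(V_0,V_1)\ln(p^2/\Lambda^2)+\text{polynomial}+o(1).
\end{equation}
The coefficient $L$ is polynomial in $p$, symmetric, and obeys (P1) and (P2).

By (\ref{ragf}), the cut-off loop with $V_0=[D_0,\epsilon]$ is a difference of
one-point loops, so it contains no $\ln p^2$. Therefore
$L([D_0,\epsilon],V_1)=0$. The choice $T_1=0$, $T_2=L\ln(p^2/\mu^2)$ differs from
the Feynman integrals by local terms, and it satisfies $W_1=W_2=0$ for all
vertices.

\end{document}
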